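\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\sC}{\mathcal C}
\newcommand{\sT}{\mathcal T}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\opH}{\operatorname{H}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\parthead}[1]{\bigskip\begin{center}{\large\bf #1}\end{center}%
\addcontentsline{toc}{section}{\bf #1}\medskip}

\begin{document}

\title{Extensions and Levi subgroups by way of one filtered complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

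\begin{abstract}
Let $H$ be a Levi subgroup of a simple algebraic group $G$. Parshall and Scott proved that, where the Lusztig character formula holds, truncation maps the Yoneda algebra of the regular irreducible $G$-modules onto the corresponding algebra for $H$. Both algebras are quasi-hereditary, the kernel is a defining ideal, and the map is bijective on $\Ext^1$ between irreducible modules that survive truncation. We give a short proof of the full theorem, in three parts, using only textbook facts. One filtered complex computes $\Ext_G$, a quotient of it computes $\Ext_H$, and the cohomology of the filtration is the required chain of defining ideals.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section*{Introduction}

Suppose that $G$ is a reductive group in characteristic $p>0$ and that $H$ is a Levi subgroup. Keeping only the weight spaces in one coset $\Omega$ of the root lattice of $H$ gives an exact functor $\pi$ from $G$-modules to $H$-modules. For dominant $\lambda,\mu\in\Omega$, it induces a map
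$$\Ext^\bullet_G(L(\lambda),L(\mu))\longrightarrow\Ext^\bullet_H(L_H(\lambda),L_H(\mu)).$$
This paper concerns that map and the resulting homomorphism of Yoneda algebras.

The effect of $\pi$ on decomposition numbers was found by Donkin \cite{D}. Cline, Parshall and Scott \cite{CPS4} showed that $\pi$ identifies a quotient of a category of $G$-modules with a category of $H$-modules. Hemmer \cite{H} proved injectivity on $\Ext^1$ for row removal in type $A$. The main theorem of Parshall and Scott \cite[Thm.~8.3, Cor.~8.5]{PS} says that, for regular weights and under the Lusztig character formula, the map is surjective in every degree and bijective in degree $1$. It also identifies the kernel as a defining ideal in a quasi-hereditary algebra. Their proof combines the equivalence of \cite{CPS4}, the abstract Kazhdan--Lusztig theories of \cite{CPS2}, the structure theory of homological duals in \cite{CPS3}, and a separate injectivity theorem. We prove the same theorem without quoting any of these results.

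Part I filters $\Hom_G(M,N)$ by the highest weight occurring in the image of a map. If $M$ has a $\Delta$-filtration and $N$ has a $\nabla$-filtration, a single dimension formula determines the sections and shows that $\Hom_H(\pi M,\pi N)$ is the quotient by one term. This filtration is not new. It underlies the cellular bases of Andersen, Stroppel and Tubbenhauer \cite[Thm.~3.1]{AST} (see also \cite{BT}), and it is a relative of the Donkin--Koppinen filtration of $k[G]$. We apply it term by term to a pair of resolutions, so that the comparison of $G$ with $H$ becomes the comparison of a complex with a quotient complex.

Part II derives even-odd vanishing from the character formula. The argument is Andersen's \cite{A}, modelled on Vogan's \cite{V}; compare \cite[II, Ch.~C]{Jan} and \cite[Thm.~5.3]{CPS2}. We claim no novelty for it. It is written out because it is needed for an arbitrary finite ideal of weights, and because it is itself part of the theorem when $H=G$.

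Part III proves the theorem (Thm.~\ref{main} and Cor.~\ref{maincor}). The principle that parity kills connecting homomorphisms is a familiar one, used in \cite[Thm.~3.5]{CPS2} and \cite[\S3.4]{BGS}. The shortest earlier argument for surjectivity known to us is its geometric form in \cite[Prop.~2.6, Cor.~2.9]{JMW}. That argument is an induction with recollement triangles. To use it here, one must first identify the $H$-modules with a quotient category, and the quasi-heredity assertions remain to be proved; for those, see \cite{CPS3} and the related work \cite{ADL}. The simplification in this paper is that no such identification or recollement is needed, and that quasi-heredity needs no separate construction. The filtration which proves surjectivity is already the chain of defining ideals.

\parthead{PART I: A filtered complex}

In this part, $p$ is arbitrary and no character formula is assumed.

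\section{The filtration}\label{filtration}

Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p>0$. Fix a maximal torus with character group $X$, root system $\Phi$, simple roots $\Pi$, dominant weights $X^+$ and dominance order $\leq$. Let $W$ be the Weyl group and $W_p=W\ltimes p\mathbb Z\Phi$ the affine Weyl group, acting by $w\cdot\lambda=w(\lambda+\rho)-\rho$. Let $H$ be the Levi subgroup defined by a subset of $\Pi$, with root system $\Phi_H$.

Modules are rational and finite dimensional. We write $L(\lambda)$, $\Delta(\lambda)$, $\nabla(\lambda)$ for the irreducible, standard and costandard $G$-modules, and add a subscript for $H$. For $\Gamma\subseteq X^+$, let $\sC_G[\Gamma]$ consist of the modules whose composition factors have highest weights in $\Gamma$. We use the following facts from \cite[Part II]{Jan}. The first three apply to $H$ as well as to $G$.

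\begin{itemize}
\item[(S1)] $\Ext^\bullet_G(\Delta(\lambda),\nabla(\nu))$ is $k$, in degree $0$, if $\lambda=\nu$, and is zero otherwise (4.13). If $V$ has no weight $>\nu$, then $\Hom_G(\Delta(\nu),V)=V_\nu$ and $\Hom_G(V,\nabla(\nu))=(V_\nu)^*$. An exact duality fixes each $L(\nu)$ and exchanges $\Delta(\nu)$ with $\nabla(\nu)$ (2.12, 2.13).
\item[(S2)] If $\Gamma$ is a finite ideal in $X^+$, then $\sC_G[\Gamma]$ is a highest weight category of finite global dimension, and its $\Ext$-groups are those of $G$. Its projectives have $\Delta$-filtrations and its injectives have $\nabla$-filtrations (Ch.~A).
\item[(S3)] The category of $G$-modules is the direct sum of the categories $\sC_G[\mathcal O\cap X^+]$, over the $W_p$-orbits $\mathcal O$ in $X$ (6.17, 7.3).
\item[(S4)] In $L(\nu)$, $\Delta(\nu)$, $\nabla(\nu)$, the weight spaces for weights in $\nu+\mathbb Z\Phi_H$ add up to $L_H(\nu)$, $\Delta_H(\nu)$, $\nabla_H(\nu)$, respectively (2.11, 5.21).
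\end{itemize}

By (S1) and induction on $\lambda$, using the radical of $\Delta(\lambda)$,
\begin{equation}\label{triangular}
\Ext^\bullet_G(\Delta(\nu),L(\lambda))\cong\Ext^\bullet_G(L(\lambda),\nabla(\nu))
\text{ is }
\begin{cases}
0&\text{if }\nu\not\leq\lambda,\\
k\text{, in degree }0,&\text{if }\nu=\lambda,\\
\text{zero in degree }0&\text{if }\nu<\lambda.
\end{cases}
\end{equation}

Fix a coset $\Omega$ of $\mathbb Z\Phi_H$ in $X$ and a finite set $F\subseteq\Omega\cap X^+$. Let $\Gamma$ be the ideal of $X^+$ generated by $F$, and put $\Omega_F=\Gamma\cap\Omega$. For $M\in\sC_G[\Gamma]$, define the $H$-module
$$\pi M=\bigoplus_{\xi\in\Omega}M_\xi.$$
The functor $\pi$ is exact. If $\xi\leq\tau$ with $\xi\in\Omega$ and $\tau\in\Gamma$, then $\tau$ lies between two elements of $\Omega$, so $\tau\in\Omega$. Hence $\Gamma\setminus\Omega$ is an ideal, and $\pi$ kills $L(\tau)$, $\Delta(\tau)$, $\nabla(\tau)$ for $\tau\in\Gamma\setminus\Omega$. For $\tau\in\Omega_F$, its values on these modules are given by (S4).

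List $\Gamma$ as $\nu_1,\dots,\nu_r$ so that every $\Gamma_i=\{\nu_1,\dots,\nu_i\}$ is an ideal and $\Gamma_m=\Gamma\setminus\Omega$ for some $m$. For $M,N\in\sC_G[\Gamma]$ and $0\leq i\leq r$, put
$$\Hom_i(M,N)=\{f\in\Hom_G(M,N)\mid \operatorname{im}f\in\sC_G[\Gamma_i]\}.$$
These subspaces form an increasing filtration, functorial in $M$ and $N$.

\begin{lem}\label{homlemma}
Let $M,N\in\sC_G[\Gamma]$, where $M$ has a $\Delta$-filtration and $N$ has a $\nabla$-filtration. There are isomorphisms, natural in $M$ and $N$,

(a) $\Hom_i(M,N)/\Hom_{i-1}(M,N)\cong\Hom_G(\Delta(\nu_i),N)\otimes\Hom_G(M,\nabla(\nu_i))$;

(b) $\Hom_G(M,N)/\Hom_m(M,N)\cong\Hom_H(\pi M,\pi N)$, induced by $\pi$.
\end{lem}

\begin{proof}
Write $\nu=\nu_i$. Let $M'$ be the largest quotient of $M$, and $N'$ the largest submodule of $N$, lying in $\sC_G[\Gamma_i]$. Then $\Hom_i(M,N)=\Hom_G(M',N')$. The category $\sC_G[\Gamma_i]$ contains $\Delta(\nu)$ and $\nabla(\nu)$, and none of its modules has a weight $>\nu$. So (S1) gives
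$$\Hom_G(\Delta(\nu),N)=N'_\nu,\qquad \Hom_G(M,\nabla(\nu))=(M'_\nu)^*.$$
Restriction to $\nu$-weight spaces is therefore a natural map
$$\Hom_i(M,N)\to\Hom_k(M'_\nu,N'_\nu)=\Hom_G(\Delta(\nu),N)\otimes\Hom_G(M,\nabla(\nu)).$$
Its kernel is $\Hom_{i-1}(M,N)$, since a module in $\sC_G[\Gamma_i]$ lies in $\sC_G[\Gamma_{i-1}]$ exactly when its $\nu$-weight space is zero. This gives an injection in (a). Likewise, $\pi f=0$ exactly when $\pi$ kills $\operatorname{im}f$, which gives an injection in (b).

Let $d_i$ be the product of the multiplicities $(M:\Delta(\nu_i))$ and $(N:\nabla(\nu_i))$. By (S1), the target in (a) has dimension $d_i$, and $\dim\Hom_G(M,N)=\sum_i d_i$. So every injection in (a) is bijective. By (S4) and the same formula for $H$, we have $\dim\Hom_H(\pi M,\pi N)=\sum_{i>m}d_i$. So the injection in (b) is bijective too.
\end{proof}

\section{Passage to resolutions}\label{resolutions}

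Now let $M,N\in\sC_G[\Gamma]$ be arbitrary. Choose a projective resolution $P_\bullet\to M$ and an injective resolution $N\to I^\bullet$ in $\sC_G[\Gamma]$. Let $K=K(M,N)$ be the total complex of $\Hom_G(P_\bullet,I^\bullet)$. The spaces $\Hom_i(P_a,I^b)$ form subcomplexes
$$0=K_0\subseteq K_1\subseteq\cdots\subseteq K_r=K.$$

\begin{prop}\label{complex}
(a) The map $\opH^\bullet(K)\to\opH^\bullet(K/K_m)$ identifies with
$$\pi:\Ext^\bullet_G(M,N)\to\Ext^\bullet_H(\pi M,\pi N).$$

(b) As graded spaces,
$$\opH^\bullet(K_i/K_{i-1})\cong\Ext^\bullet_G(\Delta(\nu_i),N)\otimes\Ext^\bullet_G(M,\nabla(\nu_i)).$$

(c) The algebra $\Ext^\bullet_G(N,N)$ acts on every $\opH^\bullet(K_i/K_j)$, $j\leq i$, compatibly with inclusions and quotient maps. It acts by the Yoneda product on $\opH^\bullet(K)$, and by the Yoneda product on the first factor in (b).
\end{prop}

\begin{proof}
For any two resolutions, a cocycle of degree $n$ in the total Hom complex is a chain map $P_\bullet\to I^\bullet[n]$, and so defines a class in $\Ext^n$. This assignment commutes with exact functors. It is an isomorphism on cohomology whenever $\Ext^{>0}(P_a,I^b)=0$ for all $a,b$. That condition holds for $P_\bullet,I^\bullet$. It also holds for the resolutions $\pi P_\bullet,\pi I^\bullet$, whose terms have $\Delta_H$-filtrations and $\nabla_H$-filtrations, respectively. By Lemma \ref{homlemma}(b), their Hom complex is $K/K_m$. This proves (a).

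By Lemma \ref{homlemma}(a), $K_i/K_{i-1}$ is the tensor product of the complexes $\Hom_G(\Delta(\nu_i),I^\bullet)$ and $\Hom_G(P_\bullet,\nabla(\nu_i))$. The K\"unneth formula gives (b).

Finally, $\Ext^n_G(N,N)$ is the space of chain maps $I^\bullet\to I^\bullet[n]$ modulo homotopy. Composition with such maps, and with homotopies, preserves each $K_i$. The naturality in Lemma \ref{homlemma}(a) gives (c).
\end{proof}

\begin{cor}\label{transfer}
(a) The map $\pi:\Ext^\bullet_G(M,N)\to\Ext^\bullet_H(\pi M,\pi N)$ is bijective if $M=\Delta(\nu)$ or $N=\nabla(\nu)$, with $\nu\in\Omega_F$.

(b) It is injective in degree $1$ if $M=L(\lambda)$ and $N=L(\mu)$, with $\lambda,\mu\in\Omega_F$.
\end{cor}

\begin{proof}
Apply Prop.~\ref{complex}(b) for $i\leq m$, so that $\nu_i\notin\Omega$. In case (a), one tensor factor vanishes by (S1), so $K_m$ is acyclic. In case (b), both factors vanish in degree $0$ by (\ref{triangular}), so $\opH^1(K_m)=0$.
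\end{proof}

\begin{rem}
The equivalence \cite[Thm.~8]{CPS4}, restated as \cite[Thm.~1.1]{PS}, also follows, although we do not need it. Let $Q$ be the sum of the projective covers in $\sC_G[\Gamma]$ of the $L(\nu)$, $\nu\in\Omega_F$. Then $\Ext^\bullet_G(Q,\nabla(\nu_i))=0$ for $i\leq m$, so $\Ext^\bullet_G(Q,N)\cong\Ext^\bullet_H(\pi Q,\pi N)$ for all $N\in\sC_G[\Gamma]$. Thus $\pi Q$ is a projective generator of $\sC_H[\Omega_F]$, with endomorphism algebra $\End_G(Q)$. Since $\Hom_G(Q,-)$ realizes the quotient by $\sC_G[\Gamma_m]$, the functor $\pi$ induces an equivalence $\sC_G[\Gamma]/\sC_G[\Gamma_m]\simeq\sC_H[\Omega_F]$.
\end{rem}

\parthead{PART II: From characters to parity}

From now on, $G$ is simple and simply connected, and $p$ is at least the Coxeter number $h$.

\section{The character formula and the recursion}\label{formula}

Let $C^-$ be the alcove containing $-2\rho$. The reflections in its walls form a set $S_p$ of Coxeter generators of $W_p$, with length function $l$ and Bruhat order $<$. A weight is \emph{regular} if it has the form $x\cdot\eta$, with $x\in W_p$ and $\eta\in C^-\cap X$. The pair $(x,\eta)$ is then unique, and we put $l(x\cdot\eta)=l(x)$. For $\Sigma\subseteq X^+$, let $\Sigma_\reg$ be its set of regular weights.

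Fix $\eta\in C^-\cap X$, and put
$$W^+=\{x\in W_p\mid x\cdot\eta\in X^+\}=\{x\in W_p\mid s_\alpha x<x\text{ for all }\alpha\in\Pi\}.$$
For $x\in W^+$, abbreviate $L(x\cdot\eta)$ to $L(x)$, and similarly for $\Delta$ and $\nabla$. We recall some alcove geometry. Let $y\in W^+$ and $s\in S_p$. If $ys\in W^+$, then $ys>y$ exactly when $ys\cdot\eta>y\cdot\eta$. Otherwise $ys=s_\alpha y<y$ for some $\alpha\in\Pi$. The smallest element of $W^+$ is the longest element $w_0$ of $W$, and every other element has the form $zs>z$ with $z\in W^+$ and $s\in S_p$.

Normalize the Kazhdan--Lusztig polynomials by $p_{y,x}=t^{l(x)-l(y)}P_{y,x}(t^{-2})$. The \emph{Lusztig character formula} for $x\cdot\eta\in X^+$ is the identity
\begin{equation}\label{LCF}
\ch L(x)=\sum_{y\in W^+}p_{y,x}(-1)\ch\Delta(y).
\end{equation}
We need three elementary properties of these polynomials \cite[\S2]{KL}, \cite[\S2]{S}.

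\begin{itemize}
\item[(K1)] $p_{y,x}\in\mathbb Z[t]$ vanishes unless $y\leq x$, has constant term $\delta_{y,x}$, and involves only powers $t^n$ with $n\equiv l(x)-l(y)$ mod $2$.
\item[(K2)] If $s\in S_p$, $sz<z$ and $sy<y$, then $p_{sy,z}=t\,p_{y,z}$.
\item[(K3)] If $s\in S_p$ and $x=zs>z$, then for every $y$,
$$p_{ys,z}+t^{\pm1}p_{y,z}=\sum_w m_w\,p_{y,w},$$
with sign $+$ when $ys>y$ and $-$ when $ys<y$. Here $m_x=1$. For $w\neq x$, $m_w$ is the coefficient of $t$ in $p_{w,z}$ if $ws<w$, and is $0$ otherwise.
\end{itemize}

If $z\in W^+$ in (K3), then $m_w\neq0$ only for $w\in W^+$. Indeed, $x\in W^+$. Suppose $w\neq x$, $m_w\neq0$ and $s_\alpha w>w$ for some $\alpha\in\Pi$. Then $p_{w,z}=t\,p_{s_\alpha w,z}$ by (K2), so $s_\alpha w=z$ by (K1). As $ws<w$, we get $l(zs)\leq l(w)<l(z)$, a contradiction.

\section{Even-odd vanishing}\label{parity}

For a module $M$ in the linkage class of $\eta$ and $y\in W^+$, put
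$$E_y(M)=\sum_n\dim\Ext^n_G(M,\nabla(y))\,t^n.$$
Then
\begin{equation}\label{euler}
\ch M=\sum_{y\in W^+}E_y(M)(-1)\ch\Delta(y),
\end{equation}
because both sides are additive in $M$ and agree on standard modules.

Given $s\in S_p$, let $\sT$ and $\sT'$ be the translation functors onto and off the $s$-wall, and put $\Theta=\sT'\sT$. The functors $\sT,\sT'$ are exact and biadjoint, and they commute with duality. We use the following facts \cite[II, 6.3, 7.6, 7.11, 7.15, 7.19, 7.20]{Jan}.

\begin{itemize}
\item[(T1)] Let $y\in W^+$. If $ys>y$, there is an exact sequence
$$0\to\nabla(y)\to\Theta\nabla(y)\to\nabla(ys)\to0$$
whose first map is the adjunction map. If $ys\notin W^+$, then $\sT\nabla(y)=0$.
\item[(T2)] Let $z\in W^+$ with $zs>z$. Then $\Theta L(z)$ has head $L(z)$ and socle $L(z)$, and the adjunction map $\Theta L(z)\to L(z)$ is onto. The self-dual module $U=\rad\Theta L(z)/\soc\Theta L(z)$ satisfies $\sT U=0$.
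\end{itemize}

\begin{lem}\label{heart}
In the situation of (T2), suppose that $E_y(L(z))=p_{y,z}$ for all $y\in W^+$. Then $E_y(U)=p_{ys,z}+t^{\pm1}p_{y,z}$ for all $y\in W^+$, with the sign as in (K3).
\end{lem}

\begin{proof}
Write $L=L(z)$ and $R=\rad\Theta L$. We have exact sequences
$$0\to R\to\Theta L\to L\to0,\qquad 0\to L\to R\to U\to0.$$

If $ys>y$, adjunction identifies both maps
$$\Ext^\bullet_G(L,\nabla(y))\to\Ext^\bullet_G(\Theta L,\nabla(y)),\qquad
\Ext^\bullet_G(L,\nabla(y))\to\Ext^\bullet_G(L,\Theta\nabla(y))$$
with the map to $\Ext^\bullet_G(\sT L,\sT\nabla(y))$ induced by $\sT$. So their kernels and cokernels agree. Comparing the long exact sequences in which they occur gives $E_y(R)=E_{ys}(L)=p_{ys,z}$.

If $ys\notin W^+$, then $\Ext^\bullet_G(\Theta L,\nabla(y))=0$ by (T1), so $E_y(R)=t^{-1}p_{y,z}$.

In both cases, (K1) shows that $E_y(R)$ and $E_y(L)$ have opposite parity. The restriction map $\Ext^\bullet_G(R,\nabla(y))\to\Ext^\bullet_G(L,\nabla(y))$ is thus zero, and $E_y(U)=E_y(R)+t\,p_{y,z}$. This is the required formula in the first case. It is also the required formula in the second, where $t\,p_{y,z}=p_{ys,z}$ by (K2).

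Finally, let $ys<y$ with $ys\in W^+$. As $\sT U=0$, we have $\Ext^\bullet_G(U,\Theta\nabla(ys))=0$. Applying (T1) and the first case to $ys$, we obtain
$$E_y(U)=t^{-1}E_{ys}(U)=t^{-1}p_{y,z}+p_{ys,z}.\qedhere$$
\end{proof}

\begin{thm}\label{evenodd}
Let $\Sigma$ be a finite ideal in $X^+$ such that (\ref{LCF}) holds for every weight in $\Sigma_\reg$. Then $E_y(L(x))=p_{y,x}$ whenever $x,y\in W^+$ and $x\cdot\eta\in\Sigma$. Consequently, for $\lambda\in\Sigma_\reg$ and $\nu\in X^+$, the groups
$$\Ext^n_G(L(\lambda),\nabla(\nu))\quad\text{and}\quad\Ext^n_G(\Delta(\nu),L(\lambda))$$
vanish unless $\nu$ is regular and $n\equiv l(\lambda)-l(\nu)$ mod $2$.
\end{thm}

\begin{proof}
Use induction on the weight $x\cdot\eta$. If $x=w_0$, then (\ref{LCF}) gives $L(x)=\Delta(x)$, and (S1) applies. Otherwise write $x=zs>z$ with $z\in W^+$, and form $U$ as in (T2). By induction, Lemma \ref{heart} and (K3),
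\begin{equation}\label{EU}
E_y(U)=\sum_{w\in W^+}m_w\,p_{y,w}\qquad(y\in W^+).
\end{equation}
If $w\neq x$ and $m_w\neq0$, then $\Ext^1_G(L(z),\nabla(w))\neq0$, so $w\cdot\eta<z\cdot\eta$ by (\ref{triangular}). Both (\ref{LCF}) and the induction hypothesis therefore apply to every such $w$.

Put $t=-1$ in (\ref{EU}). By (\ref{euler}) and (\ref{LCF}), we get $[U:L(w)]=m_w$. Now put $t=0$, to get
\begin{equation}\label{equality}
\dim\Hom_G(U,\nabla(y))=m_y=[U:L(y)]\qquad(y\in W^+).
\end{equation}

We claim that $U$ is semisimple. Left exactness gives $\dim\Hom_G(V,\nabla(y))\leq[V:L(y)]$ for every module $V$. Applying this to a submodule $V$ of $U$ and to $U/V$, we see from (\ref{equality}) that equality holds for $V$. Take $V$ to be the image of a nonzero map $\Delta(w)\to U$. Then $\Hom_G(V,\nabla(y))=0$ for $y\neq w$, so $V\cong L(w)$. Hence $\Hom_G(L(w),U)=\Hom_G(\Delta(w),U)$. This space has dimension $[U:L(w)]$, by self-duality and (\ref{equality}). So $U$ equals its socle.

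Thus $E_y(U)=\sum_w m_wE_y(L(w))$. Comparing with (\ref{EU}) and cancelling the terms with $w\neq x$ gives $E_y(L(x))=p_{y,x}$. The last assertion follows from (K1), (S3) and duality.
\end{proof}

\parthead{PART III: The Yoneda algebras}

We now feed Thm.~\ref{evenodd} into the complex of \S\ref{resolutions}.

\section{The theorem of Parshall and Scott}\label{yoneda}

We first recall the terminology of \cite{CPS1}, \cite{CPS2}. A highest weight category has a \emph{Kazhdan--Lusztig theory} with respect to $l$ if $\Ext^n(L(\lambda),\nabla(\nu))$ and $\Ext^n(\Delta(\nu),L(\lambda))$ vanish unless $n\equiv l(\lambda)-l(\nu)$ mod $2$.

Let $A$ be a finite dimensional algebra whose irreducible modules $S(\lambda)$ are indexed by a poset. It is \emph{quasi-hereditary}, with standard modules $D(\lambda)$, if two conditions hold:
\begin{itemize}
\item[(Q1)] $[D(\lambda):S(\lambda)]=1$, and the other composition factors of $D(\lambda)$ have smaller indices;
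\item[(Q2)] the projective cover of $S(\lambda)$ maps onto $D(\lambda)$, with kernel filtered by modules $D(\nu)$ of larger index.
\end{itemize}
A \emph{heredity ideal} is an ideal $AeA$ which is projective as a left module, where $e^2=e$ and $eAe$ is semisimple. A \emph{defining ideal} is a term of a chain $0=J_0\subseteq\cdots\subseteq J_r=A$ in which each $J_i/J_{i-1}$ is zero or a heredity ideal of $A/J_{i-1}$.

Let $\Sigma$ be a finite ideal in $X^+$ such that the Lusztig character formula holds for every weight in $\Sigma_\reg$. Let $\Omega$ be a coset of $\mathbb Z\Phi_H$, and take $F=\Sigma\cap\Omega$ in \S\ref{filtration}. Then $\Gamma\subseteq\Sigma$ and $\Omega_F=F$. Put $\Lambda_0=\Gamma_\reg$ and $\Omega_0=F_\reg$, and define
$$L_0=\bigoplus_{\lambda\in\Lambda_0}L(\lambda),\qquad L_{0,H}=\pi L_0=\bigoplus_{\lambda\in\Omega_0}L_H(\lambda),$$
$$A^!=\Ext^\bullet_G(L_0,L_0),\qquad A^!_H=\Ext^\bullet_H(L_{0,H},L_{0,H}).$$

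\begin{thm}[{\cite[Thm.~8.3]{PS}}]\label{main}
(a) The highest weight category $\sC_H[\Omega_0]$ has a Kazhdan--Lusztig theory with respect to $l$. The algebras $A^!$ and $A^!_H$ are quasi-hereditary, with posets $\Lambda_0^\op$ and $\Omega_0^\op$.

(b) The homomorphism $A^!\to A^!_H$ induced by $\pi$ is surjective, and its kernel $J$ is a defining ideal of $A^!$.

(c) The category $A^!/J$--mod is the full subcategory $(A^!\text{--mod})[\Omega_0^\op]$ of $A^!$-modules whose composition factors are indexed by $\Omega_0$.
\end{thm}

\begin{proof}
\emph{Step 1: the Kazhdan--Lusztig theory.} Subtracting simple roots of $H$ from a weight does not decrease its pairing with the other simple coroots. So $F$ is an ideal in the poset of $H$-dominant weights. The affine Weyl group of $H$ acts through $W_p$, and so preserves regularity. By (S2) and (S3) for $H$, the category $\sC_H[\Omega_0]$ is a highest weight category whose $\Ext$-groups are those of $H$. It has a Kazhdan--Lusztig theory by Cor.~\ref{transfer}(a) and Thm.~\ref{evenodd}.

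\smallskip
\emph{Step 2: surjectivity.} Form $K=K(L_0,L_0)$ as the direct sum of the filtered complexes $K(L(\lambda),L(\mu))$, for $\lambda,\mu\in\Lambda_0$. In the $(\lambda,\mu)$-summand, Prop.~\ref{complex}(b) and Thm.~\ref{evenodd} show that every $K_i/K_{i-1}$ has cohomology only in degrees congruent to $l(\lambda)+l(\mu)$ mod $2$. The same then holds for every $K_i/K_j$. So all connecting homomorphisms between these complexes are zero.

By Prop.~\ref{complex}, the spaces $J_i=\opH^\bullet(K_i)$ therefore form a chain of left ideals in $A^!$, and $\pi$ maps $A^!$ onto $A^!_H$ with kernel $J=J_m$. Let $e_\lambda\in A^!$ be the projection of $L_0$ onto $L(\lambda)$, and define the left $A^!$-module
$$D(\nu)=\Ext^\bullet_G(\Delta(\nu),L_0).$$
It is zero if $\nu$ is not regular. By Prop.~\ref{complex}(b),(c), there are isomorphisms of left modules
\begin{equation}\label{sections}
J_ie_\lambda/J_{i-1}e_\lambda\cong D(\nu_i)\otimes\Ext^\bullet_G(L(\lambda),\nabla(\nu_i)),
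\end{equation}
in which the second factor is a multiplicity space.

\smallskip
\emph{Step 3: quasi-heredity.} The algebra $A^!$ is finite dimensional and non-negatively graded, with degree $0$ part $\bigoplus_\lambda ke_\lambda$. So its irreducible modules $S(\lambda)$ are one-dimensional, with projective covers $A^!e_\lambda$. We have
$$[D(\nu):S(\mu)]=\dim e_\mu D(\nu)=\dim\Ext^\bullet_G(\Delta(\nu),L(\mu)).$$
By (\ref{triangular}), this is $1$ if $\mu=\nu$, and is $0$ unless $\mu\geq\nu$. By (\ref{triangular}) and (\ref{sections}), the module $A^!e_\lambda$ has a filtration with $D(\lambda)$ at the top and all other sections of the form $D(\nu)$, $\nu<\lambda$. These are conditions (Q1) and (Q2) for $\Lambda_0^\op$.

\smallskip
\emph{Step 4: the kernel.} Let $\varepsilon_i$ be the sum of the $e_\lambda$ with $\lambda\in\Lambda_0\cap\Gamma_i$. The module $A^!/J_i$ is filtered by modules $D(\nu)$ with $\nu\notin\Gamma_i$. These are killed by $\varepsilon_i$, since $\Gamma_i$ is an ideal. Hence $A^!\varepsilon_iA^!\subseteq J_i$. On the other hand, $J_i$ is filtered by modules $D(\nu)$ with $\nu\in\Gamma_i$. Each of these is a quotient of $A^!e_\nu$, so $J_i$ is generated by $\varepsilon_iJ_i$. Thus
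$$J_i=A^!\varepsilon_iA^!.$$

If $\nu=\nu_i$ is not regular, then $J_i=J_{i-1}$. Otherwise, put $B=A^!/J_{i-1}$. By (\ref{triangular}) and (\ref{sections}), $Be_\nu\cong D(\nu)$, so $e_\nu Be_\nu=k$. Also, $J_i/J_{i-1}=Be_\nu B$ is a direct sum of copies of $Be_\nu$, by (\ref{sections}). So it is a heredity ideal of $B$, and $J=J_m$ is a defining ideal. This proves (b).

An $A^!$-module is killed by $J$ exactly when it is killed by $\varepsilon_m$, that is, when its composition factors are indexed by $\Omega_0$. This proves (c). Finally, the sections (\ref{sections}) with $i>m$ verify (Q1) and (Q2) for $A^!_H\cong A^!/J$, with standard modules $D(\nu)$, $\nu\in\Omega_0$. This completes (a).
\end{proof}

\begin{cor}[{\cite[Cor.~8.5]{PS}}]\label{maincor}
For $\lambda,\mu\in\Sigma_\reg\cap\Omega$, the map
$$\pi:\Ext^n_G(L(\lambda),L(\mu))\to\Ext^n_H(L_H(\lambda),L_H(\mu))$$
is surjective for every $n\geq0$, and is an isomorphism for $n=1$.
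\end{cor}

\begin{proof}
Surjectivity is the $(\lambda,\mu)$-component of Thm.~\ref{main}(b). Injectivity for $n=1$ is Cor.~\ref{transfer}(b).
\end{proof}

\begin{rem}
The character formula enters only through parity. For a single pair $\lambda,\mu\in\Omega_F$, with any $p$ and any weights, Step 2 gives surjectivity whenever the graded space
$$\bigoplus_{\nu\in\Gamma}\Ext^\bullet_G(\Delta(\nu),L(\mu))\otimes\Ext^\bullet_G(L(\lambda),\nabla(\nu))$$
lies in degrees of one parity. The kernel of $\pi$ is then isomorphic, as a graded space, to the part of this sum with $\nu\notin\Omega$. Some hypothesis is necessary, as the examples in \cite[\S7]{PS} show.
\end{rem}

\end{document}
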